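\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}

\newcommand{\cor}[1]{\left\langle\!\left\langle #1
        \right\rangle\!\right\rangle_{0}}
\newcommand{\pd}[2]{\frac{\partial}{\partial t^{#1}_{#2}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\title{Genus Zero Virasoro Constraints As Derivatives Of The String Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In \cite{LT}, Liu and Tian proved the genus zero part of the Virasoro
conjecture of Eguchi, Hori, Xiong and Katz (\cite{EHX}, \cite{EJX}).
Other proofs were later found by Dubrovin and Zhang \cite{DZ}, Getzler
\cite{Ge}, and Givental \cite{Gi2}. The aim of this paper is to give a simpler
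one. We show that all of the genus zero constraints are obtained by
differentiating the string equation repeatedly along a single vector field.

Let $V$ be a smooth projective variety, or a compact symplectic manifold, of
real dimension $2d$. Let $H$ be the even part of $H^{*}(V,\mathbb{Q})$, with
a homogeneous basis $\cO_{1}=1,\cO_{2},\ldots,\cO_{N}$. The genus-$g$
{\it free energy function}
\[
 F_{g}:=\Big\langle \exp\sum_{m,\alpha}t^{\alpha}_{m}\,
        \tau_{m}(\cO_{\alpha})\Big\rangle_{g}
\]
is the generating series of the genus-$g$ descendent Gromov-Witten invariants
of $V$ with insertions from $H$. Its coefficients lie in the Novikov ring, and
its variables $t^{\alpha}_{m}$, $m\geq 0$, are the coordinates of the
{\it big phase space}. The conjecture says that the {\it partition function}
$Z:=\exp\sum_{g}\lambda^{2g-2}F_{g}$ is killed by certain operators $L_{n}$,
$n\geq -1$, which are recalled in section~\ref{sec:VirOp}. Write $\Psi_{0,n}$
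for the coefficient of $\lambda^{-2}$ in $(L_{n}Z)/Z$. It depends on $F_{0}$
alone, and the equation $\Psi_{0,n}=0$ is the {\bf genus-$0$ $L_{n}$
constraint}. For $n=-1$ this is the string equation, and for $n=0$ it is
Hori's equation. The main theorem of \cite{LT} consists of the cases $n=1,2$
of the following statement.

\begin{thm}\label{thm:main}
The genus-$0$ free energy function $F_{0}$ satisfies the $L_{n}$ constraint
for every $n\geq -1$.
\end{thm}

\noindent{\bf Remark}: {\it

(1) We use three standard properties of $F_{0}$: the string equation
(\ref{eqn:string}), Hori's equation (\ref{eqn:Hori}), and the topological
recursion relation (\ref{eqn:TRR}). All three are also taken as given in
\cite{LT}. The theorem holds for any formal series which satisfies them, so
it covers smooth projective varieties, semi-positive symplectic manifolds, and
every other manifold allowed in \cite{LT}.

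(2) No condition is placed on the Chern numbers or Hodge numbers of $V$. The
commutation relations among the $L_{n}$ are not used.
}

\medskip

Here is the idea of the proof. Following Givental \cite{Gi1}, \cite{Gi2}, we
collect the coordinates and the first derivatives of $F_{0}$ in a series $J$
in an auxiliary variable $z$. The definition of $\Psi_{0,n}$ then reads
\[
 \Psi_{0,n}=\tfrac12\,\Omega(J,\ell_{n}J),\qquad
 \ell_{-1}=z^{-1},\qquad \ell_{n+1}=\ell_{0}z\ell_{n},
\]
where $\Omega$ is an antisymmetric form for which $z$ and $\ell_{0}$ are skew.
Consider the vector field
\begin{equation}\label{eqn:W}
 \cW=\sum_{m,\alpha}(m+b_{\alpha})\tilde t^{\alpha}_{m}\pd{\alpha}{m+1}
   +\sum_{m,\alpha,\beta}\cC_{\alpha}^{\beta}\,\tilde t^{\alpha}_{m}
        \pd{\beta}{m}
   +\sum_{\alpha}(1-b_{\alpha})\cor{\cO^{\alpha}}\pd{\alpha}{0}
\end{equation}
(see section~\ref{sec:notation} for the notation). Differentiating the string
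equation and Hori's equation, and using the topological recursion relation
once, one finds that $\cW J=z\ell_{0}J$. The Leibniz rule now gives
\begin{equation}\label{eqn:raise}
 \cW\,\Psi_{0,n}=2\,\Psi_{0,n+1},
\end{equation}
so each constraint is a derivative of the one before it.

Let us compare this with the earlier proofs. Liu and Tian also pass from
$L_{n}$ to $L_{n+1}$ with the help of $L_{0}$. They expand the generalized
WDVV equation to show that the second derivatives of $\Psi_{0,n+1}$ vanish,
with a separate long computation for each of $L_{1}$ and $L_{2}$, and then fix
the constants of integration. Dubrovin and Zhang work with the free energy
constructed from a Frobenius manifold. Getzler completes the heuristic
argument of \cite{EHX}, and needs a further lemma to pass from a derivative of
$\Psi_{0,n}$ back to $\Psi_{0,n}$. With (\ref{eqn:raise}) there is nothing to
integrate.

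The simplest proof known to us, and the closest to ours, is Givental's
\cite[Theorem 6]{Gi2}. It takes a few lines once one has his structure theorem
\cite[Theorem 1]{Gi2}: the graph of $dF_{0}$ is a Lagrangian cone, and each
tangent space $L$ is tangent to the cone exactly along $zL$. To prove the
structure theorem, he defines a map to the small phase space by an implicit
equation, shows by a uniqueness argument that the 2-point functions factor
through it, shows that its fibers are linear, and matches them with the spaces
$zL$ by counting codimensions. (A second route goes through the comparison of
descendents with ancestors \cite{CG}.) We keep Givental's notation, but we
need neither the structure theorem nor any of these steps. His iteration
through points and tangent spaces of the cone is replaced by the single
identity (\ref{eqn:raise}).

The three lemmas below are known in other forms. Lemmas~\ref{lem:LJ} and
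\ref{lem:Psi} are part of Givental's dictionary. Lemma~\ref{lem:TJ} is
equivalent to the recursion for 2-point functions derived from the string
equation in \cite[section 1.3]{LT}, and to the inclusion $zL\subset L$ in
\cite{Gi2}. The operator $T$ which appears in it is due to Liu \cite{L}, who
used it to describe the Virasoro vector fields recursively and to study the
constraints in genus two. We prove all three lemmas directly. Our contribution
is (\ref{eqn:raise}), which we have not seen in the literature, and the
resulting fact that these elementary lemmas suffice. We say nothing about
positive genus, where a proof for smooth projective varieties has recently
been proposed in \cite{LW}.

Section~\ref{sec:Corr} states the three properties of $F_{0}$ and computes
derivatives of $J$. Section~\ref{sec:VirOp} recalls the Virasoro operators and
rewrites $\Psi_{0,n}$ in terms of $J$. Theorem~\ref{thm:main} is proved in
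section~\ref{sec:Ln}. In section~\ref{sec:tilde}, which is not needed for the
theorem, one more differentiation gives the $\widetilde{L}_{1}$ and
$\widetilde{L}_{2}$ constraints.

\section{Relations among correlation functions}\label{sec:Corr}

\subsection{Notation and conventions}\label{sec:notation}

Let $\eta(x,y)=\int_{V}x\cup y$, and let $\{\cO^{\alpha}\}$ be the basis of
$H$ dual to $\{\cO_{\alpha}\}$. Let $\cC$ be cup product with $c_{1}(V)$. It
is self-adjoint for $\eta$, and we write
$\cC\cO_{\alpha}=\sum_{\beta}\cC_{\alpha}^{\beta}\cO_{\beta}$. Put
$b_{\alpha}=\frac12\deg\cO_{\alpha}-\frac12(d-1)$. For degree reasons,
\begin{equation}\label{eqn:degree}
 \eta(\cO_{\alpha},\cO_{\beta})\neq0\ \Rightarrow\ b_{\alpha}+b_{\beta}=1,
 \qquad
 \cC_{\alpha}^{\beta}\neq0\ \Rightarrow\ b_{\beta}=b_{\alpha}+1.
\end{equation}
Set $\tilde t^{\alpha}_{m}=t^{\alpha}_{m}-\delta_{m,1}\delta_{\alpha,1}$ and
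$t_{0}=\sum_{\alpha}t^{\alpha}_{0}\cO_{\alpha}$. The {\it $k$-point functions}
are
\[
 \cor{\tau_{m_{1}}(\cO_{\alpha_{1}})\cdots\tau_{m_{k}}(\cO_{\alpha_{k}})}
 :=\pd{\alpha_{1}}{m_{1}}\cdots\pd{\alpha_{k}}{m_{k}}F_{0},
\]
extended linearly in the cohomology classes, with $\tau_{0}(x)$ written as $x$
and $\tau_{m}(x)=0$ for $m<0$. Latin summation indices are non-negative unless
we say otherwise.

Functions on the big phase space are elements of the ring $R$ of formal power
series in the $t^{\alpha}_{m}$ over the Novikov ring. A sequence in $R$
{\it tends to zero} if each monomial occurs in only finitely many of its
terms. Such a sequence can be summed, and it still tends to zero after
termwise multiplication by any other sequence. A {\it vector field} is a
derivation $v=\sum v^{\alpha}_{m}\,\partial/\partial t^{\alpha}_{m}$ whose
coefficients $v^{\alpha}_{m}\in R$ tend to zero as $m\to\infty$. Each
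coefficient of $v(a)$ involves only finitely many coefficients of $a\in R$, so
convergent sums may be differentiated term by term.

Let $\cH$ be the $R$-module of series $f=\sum_{k\in\mathbb{Z}}f_{k}z^{k}$ with
$f_{k}\in H\otimes R$ and $f_{k}\to0$ as $k\to+\infty$. Vector fields act on
$\cH$ coefficientwise. The $R$-bilinear form
\[
 \Omega(f,g):=\sum_{k\in\mathbb{Z}}(-1)^{k}\,\eta(f_{k},g_{-1-k})
\]
is antisymmetric. An operator $\ell$ on $\cH$ is {\it skew} if
$\Omega(\ell f,g)=-\Omega(f,\ell g)$, or equivalently if $\Omega(f,\ell g)$ is
symmetric in $f$ and $g$. Multiplication by $z$ is skew, and so are the
$R$-linear operators
\[
 \ell_{-1}:=z^{-1},\qquad
 \ell_{0}(\cO_{\alpha}z^{k}):=(k+b_{\alpha})\cO_{\alpha}z^{k}
        +\cC\cO_{\alpha}z^{k-1}\quad(k\in\mathbb{Z}).
\]
Indeed, $z^{-1}\cC$ is skew because $\cC$ is self-adjoint, and
$\Omega(\cO_{\alpha}z^{k},\cO_{\beta}z^{l})\neq0$ forces
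$(k+b_{\alpha})+(l+b_{\beta})=0$ by (\ref{eqn:degree}).

Finally, let $J=J_{+}+J_{-}\in\cH$, where
\[
 J_{+}:=\sum_{m,\alpha}\tilde t^{\alpha}_{m}\,\cO_{\alpha}z^{m},\qquad
 J_{-}:=\sum_{m,\alpha}\cor{\tau_{m}(\cO^{\alpha})}\cO_{\alpha}(-z)^{-m-1}.
\]
For $x\in H$ and $m\in\mathbb{Z}$ we have
\begin{equation}\label{eqn:pair}
 \Omega(J_{-},xz^{m})=\cor{\tau_{m}(x)},\qquad
 \Omega(J_{+},xz^{-1})=\eta(t_{0},x).
\end{equation}

\subsection{Two vector fields on the big phase space}

Put
\[
 \cL_{-1}:=\sum_{m,\alpha}\tilde t^{\alpha}_{m+1}\pd{\alpha}{m},\qquad
 \cL_{0}:=\sum_{m,\alpha}(m+b_{\alpha})\tilde t^{\alpha}_{m}\pd{\alpha}{m}
   +\sum_{m,\alpha,\beta}\cC_{\alpha}^{\beta}\,\tilde t^{\alpha}_{m+1}
        \pd{\beta}{m}.
\]
In genus zero, the {\it string equation} (\cite{W}, \cite{RT}) and {\it Hori's
equation} (\cite{H}, see also \cite[section 2]{Ge}) are
\begin{align}
 \cL_{-1}F_{0}+\tfrac12\,\eta(t_{0},t_{0})&=0,\label{eqn:string}\\
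 \cL_{0}F_{0}+\tfrac12\,\eta(t_{0},\cC t_{0})&=0.\label{eqn:Hori}
\end{align}
The second is a linear combination of the dimension constraint, the divisor
equation for $c_{1}(V)$, and the dilaton equation. Their first derivatives can
be written as follows.

\begin{lem}\label{lem:LJ}
$\cL_{n}J=\ell_{n}J$ for $n=-1,0$.
\end{lem}
{\bf Proof}: By the definitions, $\cL_{n}J_{+}$ is the part of $\ell_{n}J_{+}$
with non-negative powers of $z$, while $\cL_{n}J_{-}$ and $\ell_{n}J_{-}$
contain only negative powers. So it is enough to compare the pairings of the
two sides with $\cO_{\alpha}z^{m}$ for $m\geq0$. Differentiating
(\ref{eqn:string}) and (\ref{eqn:Hori}) in $t^{\alpha}_{m}$ gives
\begin{align*}
 -\cL_{-1}\cor{\tau_{m}(\cO_{\alpha})}
  &=\cor{\tau_{m-1}(\cO_{\alpha})}+\delta_{m,0}\,\eta(t_{0},\cO_{\alpha}),\\
 -\cL_{0}\cor{\tau_{m}(\cO_{\alpha})}
  &=(m+b_{\alpha})\cor{\tau_{m}(\cO_{\alpha})}
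    +\cor{\tau_{m-1}(\cC\cO_{\alpha})}\\
  &\qquad+\delta_{m,0}\,\eta(t_{0},\cC\cO_{\alpha}).
\end{align*}
By (\ref{eqn:pair}), these equations say that
$-\Omega(\cL_{n}J,\cO_{\alpha}z^{m})=\Omega(J,\ell_{n}(\cO_{\alpha}z^{m}))$.
Since $\ell_{n}$ is skew, the right hand side is
$-\Omega(\ell_{n}J,\cO_{\alpha}z^{m})$.
$\Box$

\subsection{The topological recursion relation and an application}

The genus-$0$ {\it topological recursion relation} (\cite{W}, \cite{RT})
states that for all $m,k,l\geq0$,
\begin{equation}\label{eqn:TRR}
 \cor{\tau_{m+1}(\cO_{\alpha})\tau_{k}(\cO_{\mu})\tau_{l}(\cO_{\nu})}
 =\sum_{\sigma}\cor{\tau_{m}(\cO_{\alpha})\cO^{\sigma}}
   \cor{\cO_{\sigma}\tau_{k}(\cO_{\mu})\tau_{l}(\cO_{\nu})}.
\end{equation}
As in \cite{L}, to a vector field
$v=\sum v^{\alpha}_{m}\,\partial/\partial t^{\alpha}_{m}$ we associate the
vector field
\[
 T(v):=\sum_{m,\alpha}v^{\alpha}_{m}\left(\pd{\alpha}{m+1}
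   -\sum_{\sigma}\cor{\tau_{m}(\cO_{\alpha})\cO^{\sigma}}\pd{\sigma}{0}\right).
\]
Then (\ref{eqn:TRR}) says exactly that $T(v)$ kills every 2-point function
$\cor{\tau_{k}(\cO_{\mu})\tau_{l}(\cO_{\nu})}$.

\begin{lem}\label{lem:TJ}
$T(v)J=z\,(vJ)$ for every vector field $v$.
\end{lem}
{\bf Proof}: By Lemma~\ref{lem:LJ},
\[
 z^{-1}J=\sum_{m,\alpha}\tilde t^{\alpha}_{m+1}\,
        \frac{\partial J}{\partial t^{\alpha}_{m}}.
\]
Apply $T(v)$ to both sides. It sends $\tilde t^{\alpha}_{m+1}$ to
$v^{\alpha}_{m}$. It kills $\partial J/\partial t^{\alpha}_{m}$, whose
coefficients are constants and 2-point functions. Hence $z^{-1}T(v)J=vJ$.
$\Box$

\section{Virasoro operators}\label{sec:VirOp}

This section only rewrites definitions, and uses no property of $F_{0}$. For
$m\in\mathbb{Z}$, $k\geq 0$ and $n\geq-1$, define constants by
\[
 \sum_{j}A^{(j)}_{\alpha}(m,n)\,s^{j}=\prod_{l=m}^{m+n}(b_{\alpha}+l+s),\qquad
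 B^{(j)}_{\alpha}(k,n)=(-1)^{k+1}A^{(j)}_{\alpha}(-k-1,n),
\]
an empty product being $1$. These are the constants of \cite[section 2]{LT},
with the quotients of Gamma functions multiplied out. Apart from an additive
constant in $L_{0}$, which does not contribute in genus zero, the Virasoro
operators are
\begin{align*}
 L_{n}={}&\sum_{m,j,\alpha,\beta}A^{(j)}_{\alpha}(m,n)\,
     (\cC^{j})_{\alpha}^{\beta}\,\tilde t^{\alpha}_{m}\pd{\beta}{m+n-j}\\
   &+\frac{\lambda^{2}}{2}\sum_{k,j,\alpha,\beta,\gamma}
     B^{(j)}_{\alpha}(k,n)\,(\cC^{j})_{\alpha}^{\beta}\,\eta^{\alpha\gamma}
     \pd{\gamma}{k}\pd{\beta}{n-k-1-j}
    +\frac{1}{2\lambda^{2}}\,\eta(t_{0},\cC^{n+1}t_{0}).
\end{align*}
Here $\eta^{\alpha\gamma}=\eta(\cO^{\alpha},\cO^{\gamma})$, and derivatives
with a negative lower index are zero. The coefficient of $\lambda^{-2}$ in
$(L_{n}Z)/Z$ is therefore
\begin{align}
 \Psi_{0,n}={}&\sum_{m,j,\alpha}A^{(j)}_{\alpha}(m,n)\,\tilde t^{\alpha}_{m}
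     \cor{\tau_{m+n-j}(\cC^{j}\cO_{\alpha})}\nonumber\\
   &+\frac12\sum_{k,j,\alpha}B^{(j)}_{\alpha}(k,n)
     \cor{\tau_{k}(\cO^{\alpha})}
     \cor{\tau_{n-k-1-j}(\cC^{j}\cO_{\alpha})}\nonumber\\
   &+\frac12\,\eta(t_{0},\cC^{n+1}t_{0}).\label{eqn:Psi}
\end{align}
In particular, $\Psi_{0,-1}$ and $\Psi_{0,0}$ are the left hand sides of
(\ref{eqn:string}) and (\ref{eqn:Hori}).

Define $\ell_{n+1}:=\ell_{0}z\ell_{n}$ for $n\geq0$. This formula also holds
for $n=-1$. For $n\geq 0$ the operator
$\ell_{n}=\ell_{0}z\ell_{0}\cdots z\ell_{0}$ is a palindromic product of an
odd number of skew operators, so it is skew.

\begin{lem}\label{lem:Psi}
$\Psi_{0,n}=\frac12\,\Omega(J,\ell_{n}J)$ for all $n\geq-1$.
\end{lem}
{\bf Proof}: By (\ref{eqn:degree}), $\ell_{0}$ acts on
$\cC^{j}\cO_{\alpha}z^{l-j}$ as $b_{\alpha}+l+z^{-1}\cC$, whatever $j$ is.
Induction on $n$, starting from $n=-1$, thus gives
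\begin{equation}\label{eqn:ln}
 \ell_{n}(\cO_{\alpha}z^{m})=\sum_{j=0}^{n+1}A^{(j)}_{\alpha}(m,n)\,
        \cC^{j}\cO_{\alpha}\,z^{m+n-j}\qquad(m\in\mathbb{Z}).
\end{equation}
For any skew operator $\ell$,
\begin{equation}\label{eqn:expand}
 \tfrac12\,\Omega(J,\ell J)=\Omega(J_{-},\ell J_{+})
   +\tfrac12\,\Omega(J_{-},\ell J_{-})+\tfrac12\,\Omega(J_{+},\ell J_{+}).
\end{equation}
Take $\ell=\ell_{n}$. By (\ref{eqn:pair}) and (\ref{eqn:ln}), the first term
is the first line of (\ref{eqn:Psi}). In the same way the second term is the
second line, because the coefficient of $\cO_{\alpha}z^{-k-1}$ in $J_{-}$ is
$(-1)^{k+1}\cor{\tau_{k}(\cO^{\alpha})}$. The third term involves only the
negative powers of $z$ in $\ell_{n}J_{+}$. These come from $m=0$, $j=n+1$ in
(\ref{eqn:ln}) and add up to $\cC^{n+1}t_{0}z^{-1}$, which gives the third
line.
$\Box$

\section{$L_{n}$ constraints for the genus zero free energy}\label{sec:Ln}

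Let $\cW:=T(\cL_{0})$. By Lemmas~\ref{lem:TJ} and \ref{lem:LJ},
\begin{equation}\label{eqn:WJ}
 \cW J=z\,(\cL_{0}J)=z\ell_{0}J.
\end{equation}
Reading off the non-negative powers of $z$ here gives the explicit formula
(\ref{eqn:W}), though we do not need it.

\begin{pro}\label{pro:raise}
$\cW\,\Psi_{0,n}=2\,\Psi_{0,n+1}$ for all $n\geq-1$.
\end{pro}
{\bf Proof}: The form $\Omega(f,\ell_{n}g)$ is symmetric and has constant
coefficients. Using Lemma~\ref{lem:Psi}, the Leibniz rule, (\ref{eqn:WJ}), and
the skewness of $z$ and $\ell_{0}$, we get
\[
 \cW\,\Psi_{0,n}=\Omega(\cW J,\ell_{n}J)=\Omega(z\ell_{0}J,\ell_{n}J)
   =\Omega(J,\ell_{0}z\ell_{n}J)=2\,\Psi_{0,n+1}.\quad\Box
\]

\noindent{\bf Proof of Theorem~\ref{thm:main}}: The string equation says that
$\Psi_{0,-1}=0$. By Proposition~\ref{pro:raise},
$\Psi_{0,n}=(\frac12\cW)^{n+1}\,\Psi_{0,-1}=0$.
$\Box$

\section{$\widetilde{L}_{n}$ constraints for the genus zero free energy}
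\label{sec:tilde}

Two further constraints were conjectured in \cite{EHX} and proved in
\cite{LT}. Their relation to the operator $T$ is noted in \cite{L}, and they
belong to a larger family found in \cite{LYZZ}. They assert the vanishing of
\begin{align*}
 \widetilde{\Psi}_{0,1}:={}&-\sum_{m,\alpha}\tilde t^{\alpha}_{m}
     \cor{\tau_{m+1}(\cO_{\alpha})}
     +\frac12\sum_{\alpha}\cor{\cO^{\alpha}}\cor{\cO_{\alpha}},\\
 \widetilde{\Psi}_{0,2}:={}&\sum_{m,\alpha}\tilde t^{\alpha}_{m}
     \Big\{(m+b_{\alpha}+1)\cor{\tau_{m+2}(\cO_{\alpha})}
     +\cor{\tau_{m+1}(\cC\cO_{\alpha})}\Big\}\\
   &-\sum_{\alpha}\cor{\cO^{\alpha}}
     \Big\{b_{\alpha}\cor{\tau_{1}(\cO_{\alpha})}
     +\frac12\cor{\cC\cO_{\alpha}}\Big\}.
\end{align*}

\begin{pro}
$\widetilde{\Psi}_{0,1}=\widetilde{\Psi}_{0,2}=0$.
\end{pro}
{\bf Proof}: Expanding by (\ref{eqn:expand}), and using (\ref{eqn:pair}) and
(\ref{eqn:degree}), we have
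\[
 \widetilde{\Psi}_{0,1}=-\tfrac12\,\Omega(J,zJ),\qquad
 \widetilde{\Psi}_{0,2}=\tfrac12\,\Omega(J,z\ell_{0}zJ).
\]
The vector field $\cU:=T(T(\cL_{-1}))$ satisfies $\cU J=zJ$ by
Lemmas~\ref{lem:LJ} and \ref{lem:TJ}. Therefore
\[
 \cU\,\Psi_{0,n}=\tfrac12\,\Omega(zJ,\ell_{n}J)+\tfrac12\,\Omega(J,\ell_{n}zJ)
   =\tfrac12\,\Omega(J,[\ell_{n},z]J).
\]
Now $[\ell_{0},z]=z$, and hence
$[\ell_{1},z]=z^{2}\ell_{0}+\ell_{0}z^{2}=2z\ell_{0}z$. So
$\widetilde{\Psi}_{0,1}=-\cU\,\Psi_{0,0}$ and
$\widetilde{\Psi}_{0,2}=\frac12\,\cU\,\Psi_{0,1}$, and both vanish by
Theorem~\ref{thm:main}.
$\Box$

\end{document}
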